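\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\J}{\mathcal J}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{exa}[subsection]{Example}

\title[Zariski decompositions for arbitrary nef parts]{Log minimal models and Zariski decompositions for arbitrary nef parts}
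\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Birkar relates log minimal models to weak, CKM and Fujita Zariski decompositions. We extend this relation to projective klt generalised pairs whose nef part is an arbitrary nef $\R$-divisor. In every dimension, and with no assumption in lower dimensions, we prove two statements. First, a weak Zariski decomposition with NQC positive part yields a log minimal model. Second, if $(X,B)$ is klt and $M$ is nef, then for $c\gg0$ the divisor $K_X+B+cM$ birationally has a Zariski decomposition as soon as it is pseudo-effective. Up to dimension four we construct a Zariski decomposition for every pseudo-effective klt generalised pair. All three statements fail for lc generalised pairs.
\end{abstract}

\maketitle

\section{Introduction}

Varieties are projective over $\C$ and divisors have real coefficients, unless we say otherwise. Notation is fixed in section 2.

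The Zariski decomposition of a divisor on a surface has several analogues in higher dimension. We use four of them, and we always allow a birational modification.

\begin{defn}[Zariski decompositions]
Let $D$ be an $\R$-Cartier divisor on a normal variety $X$. A \emph{weak Zariski decomposition} of $D$ is an expression $f^*D=P+N$ on a resolution $f\colon W\to X$, with $P$ nef and $N\ge0$. We call it
\begin{enumerate}
\item a \emph{CKM-Zariski decomposition} if $H^0(\rddown{mP})=H^0(\rddown{mf^*D})$ for all integers $m>0$;
\item a \emph{Fujita-Zariski decomposition} if, for every birational morphism $g\colon V\to W$ from a normal variety, every nef divisor $P'\le g^*f^*D$ satisfies $P'\le g^*P$;
\item a \emph{Nakayama-Zariski decomposition} if $N=N_\sigma(f^*D)$.
\end{enumerate}
\end{defn}

The third property implies the first two (Remark \ref{r-zd}). A pseudo-effective divisor on a threefold need not have even a weak decomposition \cite{Les}.\\

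\textbf{Generalised pairs.} Birkar \cite[Theorem 1.5]{B} proved that, under the log minimal model program (LMMP) in dimension $d-1$, a lc pair of dimension $d$ has a log minimal model exactly when its log canonical divisor has a weak, a CKM or a Fujita Zariski decomposition. Han and Li \cite{HL} extended this to generalised pairs with NQC nef part. Lazi\'c and Tsakanikas \cite{LT} and Tsakanikas and Xie \cite{TX} weakened the assumption in lower dimensions.

Log minimal models have now been constructed for pseudo-effective lc generalised $\Q$-pairs by OpenAI \cite{O}, and good ones for pseudo-effective lc pairs with real boundary over any quasi-projective base by Hu, Ji and Liu \cite{HJL}. By \cite[Theorem B]{TX}, the NQC case follows. In all these settings, each of Birkar's conditions is therefore equivalent to pseudo-effectivity.

The case that remains is that of an arbitrary nef part. For klt generalised pairs it reduces to \cite{BCHM} when the boundary, the nef part or the adjoint divisor is big. Beyond that, the closest result is due to Hu \cite[Theorem 1.3]{Hu}: a klt generalised pair $(X,B+M)$ has a log minimal model if $K_X+B+M$ has a Nakayama-Zariski decomposition and, in addition, $K_X+B+M$ or $M$ is numerically equivalent to an effective divisor. Here we construct the decomposition instead of assuming it.

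\begin{defn}
An $\R$-Cartier divisor is \emph{NQC} if it is numerically a nonnegative combination of nef Cartier divisors. A Zariski decomposition of any of the above kinds is \emph{NQC} if $P$ is. An $\R$-Cartier divisor is \emph{rationally pseudo-effective} if its pullback to some resolution is numerically a nonnegative combination of pseudo-effective Cartier divisors.
\end{defn}

Our first result is a version of Birkar's theorem with no condition on the nef part.

\begin{thm}\label{t-models}
Let $(X,B+M)$ be a klt generalised pair of any dimension, with arbitrary nef data. The following are equivalent:
\begin{enumerate}
\item[(0)] $K_X+B+M$ is rationally pseudo-effective,
\item[(1)] $K_X+B+M$ has an NQC weak Zariski decomposition,
\item[(2)] $K_X+B+M$ has an NQC CKM-Zariski decomposition,
\item[(3)] $K_X+B+M$ has an NQC Fujita-Zariski decomposition,
\item[(4)] $(X,B+M)$ has a log minimal model $Y$ on which $K_Y+B_Y+M_Y$ is NQC.
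\end{enumerate}
\end{thm}

\begin{cor}\label{c-models}
Let $(X,B+M)$ be a klt generalised pair with $K_X+B+M$ pseudo-effective. It has a log minimal model in each of the following cases:
\begin{enumerate}
\item $K_X+B+M$ is numerically equivalent to an effective divisor or to a $\Q$-Cartier $\Q$-divisor;
\item the nef data are rationally pseudo-effective, for instance NQC or numerically equivalent to an effective divisor.
\end{enumerate}
\end{cor}

The next two theorems involve no rationality condition at all. They give Zariski decompositions without passing through a log minimal model, and we do not assert that such a model exists.

\begin{thm}\label{t-large}
Let $(X,B)$ be a klt pair of any dimension and $M$ a nef $\R$-Cartier divisor on $X$. Assume that $K_X+B+cM$ is pseudo-effective for some $c$. Then there are a resolution $f\colon W\to X$ and a divisor $N\ge0$ on $W$ such that, for every $c\gg0$,
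$$
f^*(K_X+B+cM)=P_c+N
$$
is a Nakayama-Zariski decomposition, hence also a CKM and a Fujita one. If $B$ is a $\Q$-divisor, then so is $N$.
\end{thm}

To go from $c\gg0$ to $c=1$ we use the following property of ordinary terminal pairs. It holds for $d\le4$ by Lemma \ref{l-length}.

\begin{quote}
$(\mathrm L_d)$ Let $(X,B)$ be a klt pair of dimension $d$ such that $X$ and the support of $B$ are smooth. Then the LMMPs on $K_X+B$ which contract no component of $B$ have bounded length.
\end{quote}

\begin{thm}\label{t-zariski}
Let $(X,B+M)$ be a klt generalised pair of dimension $d$, with arbitrary nef data. Assume that $d\le4$, or more generally that $(\mathrm L_d)$ holds. If $K_X+B+M$ is pseudo-effective, then it has a Nakayama-Zariski decomposition. In particular, the existence of a weak, of a CKM and of a Fujita Zariski decomposition are each equivalent to pseudo-effectivity.
\end{thm}

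We have not been able to remove $(\mathrm L_d)$ from this theorem when $d\ge5$. On the other hand, klt cannot be replaced by lc in any of the three theorems: Example \ref{e-lc} is a log smooth lc generalised fourfold whose adjoint divisor is big and has no CKM or Fujita Zariski decomposition.

We end with the origin of the methods. Our essential input is the local phase theorem of the preprint \cite{O}, quoted as Theorem \ref{t-phase}. In \cite[Section 3]{O} it is combined with multiplier ideals and a countability argument to bound the canonical index along an LMMP with scaling. Lemma \ref{l-uniform}(1), Lemma \ref{l-countable} and the plan of Proposition \ref{p-gap} come from there. We add two things. We use abelian covers to treat irrational combinations of divisors. We also apply the resulting rigidity to $K_X+B$ along programs run for the different divisors $K_X+B+cM$, using an ascending chain of ideals as $c\to\infty$; termination of these programs is not needed. The descent in $c$ in Theorem \ref{t-zariski} is modelled on the LMMP using a weak Zariski decomposition \cite[Section 3]{B}.

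\section{Basics}

We follow \cite{KM} for pairs and \cite{BZ} for generalised pairs. A \emph{generalised pair} $(X,B+M)$ consists of a normal variety $X$, a divisor $B\ge0$, and a nef divisor on a resolution of $X$, called the \emph{nef data}, whose pushdown $M$ makes $K_X+B+M$ $\R$-Cartier. Log discrepancies are denoted by $a(E,X,B+M)$. If $(X,B+M)$ is klt and $H$ is ample, then $B+M+H\sim_\R\Delta$ for some klt pair $(X,\Delta)$ \cite[proof of Lemma 4.4]{BZ}.

A \emph{log minimal model} of a klt generalised pair is a birational contraction $X\bir Y$ such that $Y$ is $\Q$-factorial, $K_Y+B_Y+M_Y$ is nef, and the log discrepancy of each contracted divisor strictly increases.

A \emph{valuation} means $v=m\ord_E$, where $m$ is a positive integer and $E$ is a prime divisor over $X$. For an $\R$-Cartier divisor $L$ on a birational model of $X$, $v(L)$ is $m$ times the coefficient of $E$ in the pullback of $L$. Log discrepancies are extended homogeneously. When $X$ is smooth we put $a(v)=a(v,X,0)$.

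For a pseudo-effective divisor $L$ and an ample divisor $A$ on a smooth $X$, let
$$
\sigma_v(L)=\lim_{t\to0^+}\inf\{v(G)\mid 0\le G\equiv L+tA\},\qquad N_\sigma(L)=\sum_{E\subset X}\sigma_E(L)E.
$$
On a singular variety, $\sigma_v$ is computed on a resolution.

\begin{rem}\label{r-sigma}
We recall some standard facts; for (i)--(iii) see \cite[Chapter III]{N} and \cite{ELMNP}. Except in (iii), $X$ is smooth.

(i) The function $\sigma_v$ is convex, homogeneous and lower semicontinuous on the pseudo-effective cone. The divisor $L$ is nef if and only if $\sigma_v(L)=0$ for all $v$. So adding a nef divisor does not increase $\sigma_v$. If $L$ is big, $\sigma_v(L)$ is the infimum of $\frac1m v(\dv(h)+mL)$ over all $m>0$ and $0\ne h\in H^0(\rddown{mL})$.

(ii) If $0\le N\le N_\sigma(L)$, then $L-N$ is pseudo-effective and $\sigma_v(L-N)=\sigma_v(L)-v(N)$.

(iii) If $f\colon W\to X$ is a resolution and $F\ge0$ is exceptional, then $\sigma_v(f^*L+F)=\sigma_v(L)+v(F)$.

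(iv) Let $H$ be very ample and $d=\dim X$. The multiplicities of a divisor $G\ge0$ are at most $G\cdot H^{d-1}$, and a divisor with multiplicities at most $1$ is lc. Hence $v(G)\le(G\cdot H^{d-1})a(v)$ and $\sigma_v(L)\le(L\cdot H^{d-1})a(v)$.
\end{rem}

\begin{rem}\label{r-zd}
By (i) and (ii) above, a pseudo-effective $D$ has a Nakayama-Zariski decomposition if and only if there is a divisor $N$ on some resolution with
$$
\sigma_v(D)=v(N)\quad\text{for all }v.
$$
In this case the negative part $N'$ of any weak Zariski decomposition satisfies $v(N')\ge v(N)$ for all $v$, which is the Fujita property. Applying the Fujita property to $P'=-\frac1m\dv(h)$, for $h\in H^0(\rddown{mf^*D})$, gives the CKM property. If $D$ is big, then by the last assertion of (i) the CKM property gives $\sigma_v(D)=v(N)$. So the three notions agree for big divisors.
\end{rem}

\begin{defn}\label{d-model}
Let $X$ be smooth. A \emph{model} of $X$ is a birational contraction $X\bir Y$ to a $\Q$-factorial variety. Write $L_Y$ for the pushdown of a divisor $L$, and put
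$$
e_Y(v,L)=v(L)-v(L_Y).
$$
This is linear in $L$ and, by the negativity lemma, depends only on the numerical class of $L$. We have $e_Y(v,K_X+B)=a(v,Y,B_Y)-a(v,X,B)$. As effective divisors have effective pushdowns,
\begin{equation}\label{eq-sub}
e_Y(v,L)\le\sigma_v(L)\quad\text{for every pseudo-effective }L.
\end{equation}
In particular $e_Y(v,L)\le0$ if $L$ is nef. We say that $Y$ \emph{computes} $L$ if equality holds in \eqref{eq-sub} for all $v$. This is so when $L_Y$ is nef and $e_Y(\cdot,L)\ge0$.
\end{defn}

\begin{rem}\label{r-scaling}
Let $(X,B)$ be log smooth and klt, $M$ nef, $A$ ample, and $D=K_X+B+M$ pseudo-effective. By \cite[Corollary 1.4.2]{BCHM} and \cite[Lemma 4.4]{BZ} we can run the LMMP on $D$ with scaling of $A$. It is a sequence $X=X_0\bir X_1\bir\cdots$ of divisorial contractions and flips of $D$-negative extremal rays, with scaling numbers $\infty=\lambda_{-1}\ge\lambda_0\ge\lambda_1\ge\cdots$. The model $X_i$ computes $D+tA$ for $\lambda_i\le t\le\lambda_{i-1}$. Either the sequence ends with a log minimal model $X_n$ and $\lambda_n=0$, or it is infinite and $\lambda_i\to0$. If $M$ is a positive multiple of $A$, the sequence is finite and is also an LMMP on $K_X+B$.
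\end{rem}

We quote two theorems. The \emph{angle} of a root of unity $e^{2\pi\sqrt{-1}\alpha}$ is $\alpha\in\R/\Z$.

\begin{thm}[{Local phase theorem, \cite[Section 3]{O}}]\label{t-phase}
Let $(V_i,o_i)$ be a sequence of Gorenstein klt germs of a fixed dimension $d\ge2$, with $o_i$ a closed point. Suppose that a finite cyclic group $G_i$ acts on an affine representative of $V_i$, fixes $o_i$, and admits a semi-invariant generator of the canonical sheaf. Let $\gamma_i\in G_i$. After passing to a subsequence, there are an integer $\ell>0$ and positive real multiples $w_i$ of divisorial valuations centred at $o_i$ such that the numbers $a(w_i,V_i,0)$ are bounded and
$$
w_i(h)\equiv\ell\cdot\operatorname{angle}(\chi(\gamma_i))\pmod\Z
$$
for every nonzero semi-invariant rational function $h$ on $V_i$, where $\chi$ is the character of $h$.
\end{thm}

\begin{thm}[{\cite[Theorem 5.6]{HLS}}]\label{t-hls}
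Fix $d$ and $b=(b_j)\in(0,1]^m$. There are rational vectors $b^k\in(0,1]^m$ and real numbers $r_k>0$, with $\sum r_k=1$ and $\sum r_kb^k=b$, which have the following property. If $(Y,\sum b_jB_j)$ is a lc pair of dimension $d$, where the $B_j\ge0$ are integral divisors, then every $(Y,\sum b_j^kB_j)$ is lc.
\end{thm}

\section{Proof of results}

We begin with three lemmas leading to Proposition \ref{p-gap}, on which all the theorems rest. In the first, the stabilisation of decreasing multiplier ideals goes back to Hacon \cite{Ha}.

\begin{lem}\label{l-uniform}
Let $X$ be smooth, $L$ pseudo-effective, $A$ ample, $M$ nef, and $\delta>0$.
\begin{enumerate}
\item There is $t>0$ such that $\sigma_v(L+tA)\ge\sigma_v(L)-\delta a(v)$ for all $v$.
\item There is $c_0>0$ such that $\sigma_v(L+cM)\ge\sigma_v(L+c_0M)-\delta a(v)$ for all $v$ and all $c\ge c_0$.
\end{enumerate}
\end{lem}
\noindent\textbf{Proof.}
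Fix an integer $m\ge1/\delta$. For a big $\Q$-divisor $G$, let $\J(G)$ be the asymptotic multiplier ideal $\J(m\cdot\|G\|)$. We use three properties \cite{DEL}, \cite[Chapter 11]{Laz}. First, by the definition and by subadditivity,
$$
m\sigma_v(G)-a(v)\le v(\J(G))\le m\sigma_v(G).
$$
Second, $\J(G)\subseteq\J(G')$ if $G'-G$ is ample. Third, by Nadel vanishing and regularity, there is a line bundle $\mathcal H$ such that $\J(G)\otimes\mathcal H$ is globally generated for all $G$ in a fixed bounded neighbourhood of $L$ in $N^1(X)$.

Among the $G$ in this neighbourhood with $G-L$ ample, choose $G_0$ minimising $h^0(\J(G)\otimes\mathcal H)$, and put $\J_L=\J(G_0)$. If $G-L$ is ample and sufficiently small, then $\J(G)\subseteq\J_L$, and equality holds by global generation. It follows that $\J_L$ is the smallest of all the ideals $\J(G)$ with $G-L$ ample. Letting $G$ tend to $L$ we get
\begin{equation}\label{eq-ideal}
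m\sigma_v(L)-a(v)\le v(\J_L)\le m\sigma_v(G_0)\le m\sigma_v(L).
\end{equation}
For small $t$ the divisor $G_0-L-tA$ is ample, so $\sigma_v(L+tA)\ge\sigma_v(G_0)$. This gives (1).

If $c'\ge c$ and $G-L-c'M$ is ample, then so is $G-L-cM$. Thus the ideals $\J_{L+cM}$ increase with $c$, and so they are constant for $c\ge c_0$. Now (2) follows from \eqref{eq-ideal} for $L+c_0M$ and $L+cM$.
$\Box$

\begin{lem}\label{l-countable}
Let $X$ be smooth and $\psi$ a real function on valuations. Assume that for each integer $n>0$ there is a divisor $E_n$ on a resolution of $X$ with $|\psi(v)-v(E_n)|\le a(v)/n$ for all $v$. Then only countably many real numbers are of the form $\lim\psi(v_i)$ with $a(v_i)$ bounded.
\end{lem}
\noindent\textbf{Proof.}
Choose a countable algebraically closed field $k\subset\C$ over which $X$, the resolutions and the components of the $E_n$ are defined. Suppose that $a(v_i)\le C$ and that $\psi(v_i)$ converges. For $h\in k(X)^*$, the integers $v_i(h)$ are bounded by Remark \ref{r-sigma}(iv). By a diagonal argument we may assume that each of these sequences is eventually constant. The limit is a $\Z$-valued, possibly trivial, valuation $u$ of the field $k(X)$.

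Let $G$ be a divisor on a resolution $W$ of $X$, both defined over $k$. Take an affine neighbourhood $U$ of the generic point of the centre of $u$ on which the components of $G$ are principal. For $i\gg0$, $v_i$ is nonnegative on a finite set of generators of $k[U]$, so it has a centre on $U_\C$. Hence $v_i(G)=u(G)$ for $i\gg0$. In particular $u(K_{W/X})\le C$, because $v_i(K_{W/X})\le a(v_i)$.

If the centre of $u$ on $W$ has codimension at least two, blow it up and resolve, making no further change over its generic point. This increases $u(K_{W/X})$ by at least $1$, so it can happen only finitely many times. Therefore $u$ is trivial or an integer multiple of the order along a prime divisor defined over $k$. There are countably many such $u$. Finally $|\lim\psi(v_i)-u(E_n)|\le C/n$ for all $n$, so $u$ determines $\lim\psi(v_i)$.
$\Box$

\begin{lem}\label{l-phase}
Let $Y_i$ be a sequence of $\Q$-factorial klt varieties of dimension $d\ge2$, with closed points $y_i$ and integral divisors $L_{1,i},\dots,L_{q,i}$. There are finite subgroups $T_i\subset(\R/\Z)^q$ such that:
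\begin{enumerate}
\item the order of the $k$-th projection of $T_i$ is the Cartier index of $L_{k,i}$ at $y_i$;
\item for any choice of $\alpha_i\in T_i$ there are, along a subsequence, an integer $\ell>0$ and valuations $v_i$ centred at $y_i$ such that $a(v_i,Y_i,0)$ is bounded and $(v_i(L_{k,i}))_k\equiv\ell\alpha_i$ modulo $\Z^q$.
\end{enumerate}
\end{lem}
\noindent\textbf{Proof.}
We drop the index $i$ for the construction. Let $\Gamma$ be the finite subgroup of the local class group at $y$ generated by $K_Y$ and the $L_k$. Write it as a direct sum of cyclic groups generated by divisors $G_j$ of orders $m_j$, with $m_jG_j=\dv(g_j)$ near $y$. Let $V$ be the normalisation of a small affine neighbourhood of $y$ in the field obtained by adjoining the roots $g_j^{1/m_j}$. By Kummer theory this cover is Galois with group $\Gamma^\vee=\operatorname{Hom}(\Gamma,\C^*)$, and it is \'etale in codimension one.

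The pullback of a divisor with class $\chi\in\Gamma$ is, over a neighbourhood of $y$, the divisor of a semi-invariant rational function of character $\chi$. Applying this to $K_Y$ gives a semi-invariant generator of the canonical sheaf of $V$. By \cite[Proposition 5.20]{KM}, $V$ is klt, hence Gorenstein. A regular semi-invariant function with nontrivial character vanishes on the fibre over $y$, since otherwise the corresponding class in $\Gamma$ would be trivial. As $\Gamma^\vee$ acts transitively on this fibre, the fibre is one point.

Let $T$ be the image of $\Gamma^\vee$ under $\gamma\mapsto(\operatorname{angle}\gamma([L_k]))_k$. Then (1) holds. For (2), lift $\alpha_i$ to $\gamma_i\in\Gamma_i^\vee$ and apply Theorem \ref{t-phase} to the group generated by $\gamma_i$. Let $v_i$ be the restriction of $w_i$ to $\C(Y_i)$. The congruence for invariant functions shows that $v_i$ is integer valued, and the congruence for the equations of the pullbacks of the $L_{k,i}$ is the one claimed. Moreover $a(v_i,Y_i,0)=a(w_i,V_i,0)$ by the ramification formula.
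$\Box$

\begin{defn}\label{d-delta}
Fix a log smooth klt pair $(X,B)$, $\Q$-divisors $L_1,\dots,L_q$ on $X$, a divisor $D$ whose numerical class is in their real span, a real function $\psi$ on valuations, and a constant $C$. A model $Y$ of $X$ is a \emph{$\delta$-model} if for all $v$:
\begin{enumerate}
\item[(a)] $e_Y(v,K_X+B)\ge0$,
\item[(b)] $|e_Y(v,L_k)|\le Ca(v)$ for every $k$, and
\item[(c)] $|e_Y(v,D)-\psi(v)|\le\delta a(v)$.
\end{enumerate}
\end{defn}

If $Y$ computes $K_X+B+H$ for some nef $H$, then (a) holds, because $e_Y(v,H)\le0$.

\begin{prop}\label{p-gap}
Given the data of Definition \ref{d-delta}, there is $\delta>0$ with the following property. If $Y$ and $Y'$ are $\delta$-models and $Y\bir Y'$ is the divisorial contraction or the flip of an extremal ray $R$, then $D_Y\cdot R=0$. In particular $e_Y(\cdot,D)=e_{Y'}(\cdot,D)$.
\end{prop}
\noindent\textbf{Proof.}
The last assertion follows from the first by the negativity lemma. We may assume $D\not\equiv0$ and $\dim X\ge2$. After replacing the $L_k$ by rational combinations and enlarging $C$, we may also assume that the $L_k$ are integral and that $D\equiv\sum r_kL_k$ with $r_1,\dots,r_q$ linearly independent over $\Q$.

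Let $1-\ep$ be the largest coefficient of $B$. By (a), every $\delta$-model satisfies
\begin{equation}\label{eq-eps}
a(v,Y,0)\ge a(v,Y,B_Y)\ge a(v,X,B)\ge\ep a(v).
\end{equation}
In particular it is klt.

Suppose that the proposition fails. Then there are $\delta_i\to0$ and steps $Y_i\bir Y_i'$ between $\delta_i$-models with $D_{Y_i}\cdot R_i\ne0$. By (c), Lemma \ref{l-countable} applies to $\psi$. Let $\mathcal E$ be the countable set of limits that it provides.

We claim that the Cartier indices of the pushdowns of the $L_k$ to the $Y_i$ and $Y_i'$ are bounded. The argument is the same for both sequences, so suppose that the index of $L_{1,Y_i}$ at a point $y_i$ tends to infinity along a subsequence. Take the groups $T_i$ of Lemma \ref{l-phase}. We may assume that they converge in the Hausdorff metric to a closed subgroup $T$ of $(\R/\Z)^q$. The first projection of $T$ is onto, so $T$ has positive dimension. It therefore contains the image of a line $\R w$ with $0\ne w\in\Z^q$.

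Let $s\in\R$ be arbitrary, and choose $\alpha_i\in T_i$ converging to $sw$. Lemma \ref{l-phase} gives $\ell$ and $v_i$ along a subsequence, and $a(v_i)$ is bounded by \eqref{eq-eps}. The vectors $(e_{Y_i}(v_i,L_k))_k$ are bounded by (b). They are congruent to $-\ell\alpha_i$ modulo $\Z^q$, since $v_i(L_k)\in\Z$. So a subsequence of them converges to $n-\ell sw$ for some $n\in\Z^q$. By (c),
$$
\sum r_kn_k-\ell s\sum r_kw_k=\lim e_{Y_i}(v_i,D)=\lim\psi(v_i)\in\mathcal E.
$$
As $\sum r_kw_k\ne0$, the number $s$ is determined by $\ell$, $n$ and an element of $\mathcal E$. This leaves countably many possibilities for $s$, which is absurd. The claim is proved.

Now take $y_i$ in the exceptional locus of the contraction of $R_i$, and apply Lemma \ref{l-phase} with $\alpha_i=0$. Along a subsequence we get valuations $v_i$ centred at $y_i$ with $a(v_i)$ bounded. By (b) and the claim, the numbers $e_{Y_i}(v_i,L_k)$ and $e_{Y_i'}(v_i,L_k)$ lie in a finite set. Hence so do the numbers
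$$
e_{Y_i'}(v_i,D)-e_{Y_i}(v_i,D)=v_i(D_{Y_i})-v_i(D_{Y_i'}).
$$
They tend to zero by (c), so they vanish for $i\gg0$.

On the other hand, up to a change of sign, $-D_{Y_i}$ and $D_{Y_i'}$ are ample over the base of the contraction. By the negativity lemma \cite[Lemmas 3.38 and 3.39]{KM}, $v(D_{Y_i})\ne v(D_{Y_i'})$ for every $v$ centred in the exceptional locus. This is a contradiction.
$\Box$\\

The next lemma is a variant of Shokurov's polytope argument.

\begin{lem}\label{l-nqc}
Let $(Y,B+M)$ be a $\Q$-factorial klt generalised pair of dimension $d$. Assume that $D=K_Y+B+M$ is nef and that $D\equiv\sum_{k=1}^q r_kL_k$, where $r_k>0$ and the $L_k$ are pseudo-effective Cartier divisors. Then $D$ is NQC.
\end{lem}
\noindent\textbf{Proof.}
Put $L(x)=\sum x_kL_k$, so that $D\equiv L(r)$. Apply Remark \ref{r-sigma}(iv) on a fixed log resolution. It gives $\eta>0$ such that, for $x\in[0,\eta]^q$ and any small ample $H$, adding to $B$ an effective divisor numerically equivalent to $L(x)+H$ keeps the generalised pair klt. So $L(r+x)+2H\equiv K_Y+\Delta$ for a klt pair $(Y,\Delta)$.

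Apply the cone theorem and the bound on lengths \cite[Theorem 3.8.1]{BCHM}, and let $H$ tend to zero. We find that if $L(r+x)$ is not nef, it is negative on an extremal ray spanned by a curve, and that a curve $\Gamma$ of least degree in that ray satisfies
$$
L(r+x')\cdot\Gamma\ge-2d\quad\text{for all }x'\in[0,\eta]^q.
$$

Choose $\theta>0$ with $\theta r$ in the interior of the cube, and let $x$ be near $\theta r$. Changing one coordinate of $x$ by a fixed amount in either direction shows that the integers $L_k\cdot\Gamma$ are bounded. So only finitely many integral linear forms $y\mapsto L(y)\cdot\Gamma$ occur, and each is nonnegative at $r$.

Let $\Lambda$ be the smallest rational subspace containing $r$. Each of these forms either vanishes on $\Lambda$ or is positive near $(1+\theta)r$. Thus $L(y)$ is nef for all $y\in\Lambda$ near $(1+\theta)r$, and $(1+\theta)r$ is a convex combination of rational points of this kind.
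$\Box$\\

{\flushleft\textbf{Proof of Theorem \ref{t-models}.}}
$(4)\implies(2)$ and $(3)$: On a common resolution, the pullback of $K_X+B+M$ is the sum of the pullback of $K_Y+B_Y+M_Y$ and an effective divisor exceptional over $Y$. Apply Remark \ref{r-sigma}(iii) and Remark \ref{r-zd}.\\

$(2)\implies(1)$, $(3)\implies(1)$ and $(1)\implies(0)$ follow from the definitions.\\

$(0)\implies(4)$: Take a high log resolution $f\colon W\to X$. Let $B_W$ be the birational transform of $B$ plus $1-\ep$ times the reduced exceptional divisor, with $\ep>0$ small. Then
$$
K_W+B_W+M_W=f^*(K_X+B+M)+F,
$$
where $F\ge0$ is exceptional and contains every exceptional prime divisor. The left side is rationally pseudo-effective. A log minimal model of $(W,B_W+M_W)$ contracts $F$, by Remark \ref{r-sigma}(iii), and is therefore a log minimal model of $(X,B+M)$. So we may assume that $(X,B)$ is log smooth, that $M$ is nef, and that
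$$
D:=K_X+B+M\equiv\sum r_kL_k
$$
with $r_k>0$ and $L_k$ pseudo-effective and Cartier.

Run the LMMP on $D$ with scaling of an ample $A$, and suppose that it is infinite. Then $\lambda_i\to0$. Since $X_i$ computes $D+\lambda_iA$, inequality \eqref{eq-sub} gives
$$
0\le\sigma_v(D+\lambda_iA)\le e_{X_i}(v,D)\le\sigma_v(D).
$$
We check the conditions of Definition \ref{d-delta} with $\psi(v)=\sigma_v(D)$. Condition (a) holds as $M+\lambda_iA$ is nef. The ratios $e_{X_i}(v,L_k)/a(v)$ are bounded above, by \eqref{eq-sub} and Remark \ref{r-sigma}(iv), and their sum with the positive weights $r_k$ is nonnegative. So (b) holds with a constant independent of $i$. For any $\delta>0$, condition (c) holds for $i\gg0$ by Lemma \ref{l-uniform}(1).

By Proposition \ref{p-gap}, all late steps are $D$-trivial. But they are $D$-negative. Hence the LMMP ends with a log minimal model $Y$, and $D_Y$ is NQC by Lemma \ref{l-nqc}.
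$\Box$\\

{\flushleft\textbf{Proof of Corollary \ref{c-models}.}}
Case (1) is contained in Theorem \ref{t-models}. In case (2), pass to a log resolution as above. Then $(X,B)$ is log smooth, $M$ is nef, and $B+M\equiv G(r)$, where $G(x)=\sum x_kG_k$, the $G_k$ are pseudo-effective Cartier divisors, and $r_k>0$. Let $\Lambda$ be the smallest rational affine subspace containing $r$. By Theorem \ref{t-models} it is enough to show that $K_X+G(x)$ is pseudo-effective for all $x\in\Lambda$ near $r$.

Fix a small $\theta>0$ and an ample $A$, and let $|x_k-r_k|<\theta r_k$ for all $k$. Then
$$
G(x)\equiv(1-\theta)(B+M)+G(x-(1-\theta)r),
$$
and the last term is pseudo-effective of small degree. By Remark \ref{r-sigma}(iv) and Bertini's theorem, for small $t>0$ we have $G(x)+tA\equiv\Delta$ with $(X,\Delta)$ $\ep$-lc, where $\ep>0$ does not depend on $x$ or $t$.

Suppose that $K_X+G(x)$ is not pseudo-effective. For small $t$, some LMMP on $K_X+\Delta$ ends with a Mori fibre space $Y\to T$ \cite{BCHM}. Its general fibre is an $\ep$-lc Fano variety, and such varieties of bounded dimension form a bounded family \cite[Theorem 1.1]{BAB}. So a general complete intersection curve $\Gamma$ in a general fibre can be chosen with $-K_Y\cdot\Gamma$ bounded independently of $x$.

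The curve $\Gamma$ lies in the smooth locus of $Y$ and moves in a covering family. Thus the $G_{k,Y}\cdot\Gamma$ are nonnegative integers, and they are bounded because $(K_Y+G(x)_Y)\cdot\Gamma<0$. Only finitely many integral affine functions $y\mapsto(K_Y+G(y)_Y)\cdot\Gamma$ therefore occur. Each is nonnegative at $r$, so it vanishes on $\Lambda$ or is positive near $r$. This is a contradiction when $x\in\Lambda$ is close enough to $r$.
$\Box$\\

{\flushleft\textbf{Proof of Theorem \ref{t-large}.}}
By Remark \ref{r-sigma}(iii) and Remark \ref{r-zd} we may assume that $(X,B)$ is log smooth. This reduction keeps $B$ rational if it was. Put $D=K_X+B$ and fix an ample $A$. For large $c$ and for $t\ge0$ put
$$
\sigma_v(c,t)=\sigma_v(D+cM+tA),\qquad\psi(v)=\lim_{c\to\infty}\sigma_v(c,0).
$$
The function $\sigma_v(c,t)$ is nonincreasing in both variables, and $\psi(v)/a(v)$ is bounded by Remark \ref{r-sigma}(iv).\\

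\emph{Step 1.} We construct $\delta$-models. Write $B=\sum r_kB^k$ as in Theorem \ref{t-hls}, and put $L_k=K_X+B^k$. Suppose that a model $Y$ satisfies (a) of Definition \ref{d-delta}, and (c) with $\delta=1$. Then $(Y,B_Y)$ is klt, so each $(Y,B^k_Y)$ is lc, and $e_Y(v,L_k)\ge-a(v)$. Also $\sum r_ke_Y(v,L_k)\le\psi(v)+a(v)$. Hence (b) holds with a constant $C$ independent of $Y$. Let $\delta\le1$ be given by Proposition \ref{p-gap} for these data.

By Lemma \ref{l-uniform}(2), there is $c_0>0$ such that $D+c_0M$ is pseudo-effective and
$$
\sigma_v(c_0,0)\le\psi(v)+\tfrac\delta3a(v)\quad\text{for all }v.
$$
Let $c_1\ge4c_0$ be arbitrary. By Lemma \ref{l-uniform}(1), there is $t_1>0$ such that
$$
\sigma_v(c_1,t_1)\ge\psi(v)-\tfrac\delta3a(v)\quad\text{for all }v.
$$
Suppose that $Y$ computes $D+H$, where $H=cM+tA$ with $2c_0\le c\le c_1$ and $0<t\le t_1$. Apply \eqref{eq-sub} to $H$ and to $D+\frac12H$, and use $D=(D+H)-H=2(D+\frac12H)-(D+H)$. We get
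\begin{equation}\label{eq-squeeze}
\sigma_v(c,t)\le e_Y(v,D)\le2\sigma_v(c/2,0)-\sigma_v(c,t).
\end{equation}
The left side is at least $\psi(v)-\frac\delta3a(v)$ and the right side is at most $\psi(v)+\delta a(v)$. So $Y$ is a $\delta$-model.\\

\emph{Step 2.} We show that $\sigma_v(c,0)=\psi(v)$ for $c\ge2c_0$. Let $0<s\le t_1/c_1$ and $H_s=M+sA$. Run the LMMP on $D+2c_0H_s$ with scaling of $H_s$. It is finite and its steps are $D$-negative. If a step had $2c_0+\lambda_i\le c_1$, it would join two $\delta$-models by Step 1, contrary to Proposition \ref{p-gap}. So the last model computes $D+cH_s$ for all $c\in[2c_0,c_1]$, and $c\mapsto\sigma_v(c,cs)$ is affine on this interval.

Let $s\to0$ and then $c_1\to\infty$. We find that $\sigma_v(c,0)$ is affine on $[2c_0,\infty)$. Being nonnegative and nonincreasing, it is constant.\\

\emph{Step 3.} Take $c=c_1=4c_0$, and run the LMMP on $D+cM$ with scaling of $A$. It may be infinite. However, by Step 1 and Proposition \ref{p-gap}, the steps with $\lambda_i\le t_1$ do not change the function $e_{X_i}(\cdot,D)$. So, whether or not the LMMP terminates, it contains a model $Y$ for which \eqref{eq-squeeze} holds for all small $t>0$.

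As $t\to0$, both outer terms of \eqref{eq-squeeze} tend to $\psi(v)$, by Step 2. Hence $\psi(v)=e_Y(v,D)$. Take a common resolution $f\colon W\to X$, $g\colon W\to Y$, and put $N=f^*D-g^*D_Y$. Then $\sigma_v(D+c'M)=v(N)$ for all $v$ and all $c'\ge2c_0$, and $N$ is rational if $B$ is. We conclude by Remark \ref{r-zd}.
$\Box$\\

The following lemma uses Shokurov's difficulty as developed in \cite{KMM}, \cite{F} and \cite{AHK}; see \cite{HLZ} for related effective bounds. We claim no novelty for it, and include a proof of the form that we need.

\begin{lem}\label{l-length}
Property $(\mathrm L_d)$ holds for $d\le4$.
\end{lem}
\noindent\textbf{Proof.}
Write $B=\sum b_jB_j$, where the $B_j$ are smooth and disjoint. Let $X=X_0\bir\cdots\bir X_n=Y$ be steps of an LMMP on $K_X+B$ contracting no $B_j$. All the pairs $(X_i,B_{X_i})$ are terminal, so the $X_i$ are smooth in codimension two. At most $\rho(X)$ steps are divisorial. We first bound the total number $\nu$ of codimension two components of the flipped loci.

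Let $\mathcal S$ be the finite set of numbers in $[0,1]$ which are nonnegative integral combinations of $1$ and the $b_j$. Let $\eta$ be the least distance between two elements of $\mathcal S$. For $x\le1$, let $\langle x\rangle$ be the least element of $\mathcal S$ which is $\ge x$. For a prime divisor $E$ exceptional over $Y$, put
$$
w_i(E)=\langle2-a(E,X_i,B_{X_i})\rangle.
$$
This is nonincreasing in $i$. Suppose that $E$ is obtained by blowing up a codimension two component $V$ of the flipped locus in $X_{i+1}$. Then $2-a(E,X_{i+1},B_{X_{i+1}})=\mult_VB_{X_{i+1}}$ belongs to $\mathcal S$, and the flip strictly increases the log discrepancy of $E$. So $w_i(E)-w_{i+1}(E)\ge\eta$, and
$$
\eta\nu\le\sum_E\bigl(w_0(E)-w_n(E)\bigr).
$$
Let $U$ be the largest common open subset of $X$ and $Y$. Only divisors centred outside $U$ contribute, and from now on we sum over these. Let $n_j$ be the number of prime divisors outside $U$ on $B_j$, and $n_j'$ the corresponding number on the normalisation of $B_{j,Y}$.

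An exceptional divisor over $X$ with log discrepancy less than $2$ has as its centre a prime divisor of some $B_j$. Applying the same observation after each blowup, we see that it is obtained by blowing up this centre and then, repeatedly, the intersection of the last exceptional divisor with the transform of $B_j$. The $k$-th divisor of this sequence has log discrepancy $1+k(1-b_j)$. With $\omega_j=\sum_{k\ge1}\langle1-k(1-b_j)\rangle$ we therefore have
$$
\sum_Ew_0(E)\le\rho(X)+\sum\omega_jn_j.
$$

Now let $V\subset Y\setminus U$ have codimension two, and put $m_j=\mult_VB_{j,Y}$. At most $m_j$ divisors of the normalisation of $B_{j,Y}$ lie over $V$. The blowup of $V$ has weight $w_n=\sum m_jb_j<1$. We have $\omega_j=b_j$ unless $b_j>1/2$. At most one $j$ has both $b_j>1/2$ and $m_j>0$, and then $m_j=1$. For this $j$, the above sequence of blowups along $B_{j,Y}$ gives divisors with $w_n\ge\langle1-k(1-b_j)\rangle$ for $k\ge2$. So the divisors centred at $V$ have total weight at least $\sum m_j\omega_j$, and $\sum_Ew_n(E)\ge\sum\omega_jn_j'$.

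Let $\tilde B$ be a common resolution of $B_j$ and $B_{j,Y}$, isomorphic to them over $U$. It has exactly $\rho(\tilde B)-\rho(B_j)$ exceptional divisors over $B_j$, and at most $\rho(\tilde B)$ over the normalisation of $B_{j,Y}$. Hence $n_j-n_j'\le\rho(B_j)$, and
$$
\eta\nu\le\rho(X)+\sum\omega_j\rho(B_j).
$$
This settles the case $d\le3$.

For $d=4$, let $h(X_i)$ be the dimension of the span of the classes of surfaces in $H_4(X_i,\Q)$. A birational morphism does not increase $h$, and it decreases $h$ if it contracts a surface. By the localisation sequence in Borel--Moore homology, passing from the base of a flip to the flipped variety increases $h$ by at most the number of flipped surfaces. A flip with no flipped surface has a flipping surface \cite[Lemma 5-1-17]{KMM}. So there are at most $h(X)+2\nu$ flips.
$\Box$\\

{\flushleft\textbf{Proof of Theorem \ref{t-zariski}.}}
By \cite[Proposition 2.36]{KM}, Remark \ref{r-sigma}(iii) and Remark \ref{r-zd}, we may assume that $X$ and the support of $B$ are smooth and that $M$ is nef. Put $D_c=K_X+B+cM$. Subtract from $B$ the largest divisor which is at most both $B$ and $N_\sigma(D_1)$. By Remark \ref{r-sigma}(ii) this does not affect the conclusion, and afterwards $B$ and $N_\sigma(D_1)$ have no common component. By Theorem \ref{t-large} there is $\bar c>1$ such that $D_{\bar c}$ has a Nakayama-Zariski decomposition.

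Let $A$ be ample, $s>0$, and $H_s=M+sA$. Run the LMMP on $K_X+B+H_s$ with scaling of $H_s$. It is an LMMP on $K_X+B$. By \eqref{eq-sub} it contracts only components of $N_\sigma(D_1+sA)\le N_\sigma(D_1)$. So by $(\mathrm L_d)$ its length is bounded independently of $s$.

The functions $c\mapsto\sigma_v(K_X+B+cH_s)$ on $[1,\bar c]$ are thus piecewise affine, with break points in a set of bounded size which does not depend on $v$. Let $s\to0$ along a sequence for which these sets converge. We obtain numbers
$$
1=c_0<c_1<\dots<c_n=\bar c
$$
such that every function $c\mapsto\sigma_v(D_c)$ is affine on each open interval $(c_{j-1},c_j)$. Being convex and lower semicontinuous, it is affine on the closed interval too.

Suppose that $j\ge1$ and that $D_{c_j}$ has a Nakayama-Zariski decomposition. It is enough to find one for $D_{c_{j-1}}$. Take a high log resolution $f\colon W\to X$ and write $K_W+B_W=f^*(K_X+B)+F$, with $(W,B_W)$ klt and $F\ge0$ exceptional. Put $D_c'=f^*D_c+F$. On $W$ we have $D'_{c_j}=P+N$, with $P$ nef and $N=N_\sigma(D'_{c_j})$. For $c=(1-\theta)c_j\in(c_{j-1},c_j)$ we can write
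$$
D_c'=(1-\theta)N+\theta G_\theta,\qquad\text{where}\quad G_\theta=K_W+B_W+\frac{1-\theta}\theta P.
$$
Since $M$ is nef, $N_\sigma(D_c')\ge N$. By Remark \ref{r-sigma}(ii), $G_\theta$ is pseudo-effective and
$$
\sigma_v(D_c')=(1-\theta)v(N)+\theta\sigma_v(G_\theta).
$$
Apply Theorem \ref{t-large} to $(W,B_W)$ and the nef divisor $P$. For small $\theta$ it gives a Nakayama-Zariski decomposition of $G_\theta$, hence one of $D_c$.

So the functions $v\mapsto\sigma_v(D_c)$ and $v\mapsto\sigma_v(D_{c_j})$ are given by divisors on a common resolution. The function $v\mapsto\sigma_v(D_{c_{j-1}})$ is a fixed linear combination of these two. By Remark \ref{r-zd}, $D_{c_{j-1}}$ has a Nakayama-Zariski decomposition.
$\Box$

\begin{exa}\label{e-lc}
We construct a log smooth lc fourfold $(X,B)$ and a nef divisor $M$ such that $K_X+B+M$ is big but has no CKM or Fujita Zariski decomposition.

Let $S$ be the blowup of $\PP^2$ at ten very general points of a smooth cubic, and let $\Gamma\sim-K_S$ be the transform of the cubic, so that $\Gamma^2=-1$. The restriction $\operatorname{Pic}S\to\operatorname{Pic}\Gamma$ is injective, so every curve meets $\Gamma$. By adjunction, every other curve of negative self-intersection is a $(-1)$-curve.

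The space $\Gamma^\perp$ has signature $(1,9)$. Choose in it a class $\beta$ with $\beta^2=0$ which lies in the closed positive cone and spans an irrational ray. By the Hodge index theorem, $\beta\cdot C>0$ for every curve with $C^2\ge0$. The same holds for a $(-1)$-curve $C$, because $(C+\Gamma)^2=0$. Hence $\beta$ is nef, and by Zariski decomposition on $S$ the face $\beta^\perp\cap\overline{NE}(S)$ is spanned by $\beta$ and $\Gamma$.

This has two consequences for $x>0$. First, $\beta-x\Gamma$ is not pseudo-effective. Second, if $A_S$ is ample, then $A_S-x\Gamma$ is positive on this face, so $\beta+s(A_S-x\Gamma)$ is ample for small $s>0$.

Let $V$ be the blowup of $S\times\PP^1$ along $\Gamma\times\{0\}$. Let $E\simeq S$ be the transform of $S\times\{0\}$, so that $E|_E\sim-\Gamma$. Let $B_V$ be the sum of $E$, the transform of $\Gamma\times\PP^1$, and two general fibres over $\PP^1$. Then $K_V+B_V\sim E$. Pull $\beta$ back to $V$, fix an ample Cartier divisor $A$ on $V$, and put
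$$
g(s)=\sigma_E(\beta+E+sA).
$$
This is continuous on $[0,1]$. We have $N_\sigma(\beta+E)=g(0)E\le E$, and the positive part $\beta+(1-g(0))E$ restricts to a pseudo-effective class on $E$. So $g(0)=1$. On the other hand, for each $x>0$ the divisor $\beta+s(A+xE)$ is nef for small $s>0$, and then $g(s)\le1-xs$.

Let $\pi\colon X=\PP_V(\mathcal O\oplus\mathcal O(A))\to V$. Its tautological class $\xi$ is nef and big, and there are disjoint sections $T_0\sim\xi-\pi^*A$ and $T_\infty\sim\xi$. Put
$$
B=\pi^*B_V+T_0+T_\infty,\qquad M=\pi^*\beta+\xi.
$$
Then $D=K_X+B+M\sim\pi^*(\beta+E)+\xi$ is big. In particular it has an NQC weak Zariski decomposition, with $P\equiv0$.

Let $v_n$ be the monomial valuation along $T_0\cap\pi^*E$ with $v_n(T_0)=n$ and $v_n(\pi^*E)=1$. We have $\pi_*\mathcal O(m\xi)=\bigoplus_{j=0}^m\mathcal O(jA)$, and the $j$-th summand vanishes to order $j$ along $T_0$. Hence
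$$
\sigma_{v_n}(D)=\min_{0\le s\le1}\bigl(ns+g(s)\bigr).
$$
These numbers are less than $1$ and tend to $1$ as $n\to\infty$.

If $N$ is a divisor on a resolution of $X$, then $v(N)$ is a fixed linear combination of the values of $v$ on finitely many ideal sheaves of $X$. So $v_n(N)$ is an affine function of $n$ for $n\gg0$, and it cannot equal $\sigma_{v_n}(D)$ for all $n$. By Remark \ref{r-zd}, $D$ has no Nakayama, CKM or Fujita Zariski decomposition. The argument applies equally when $M$ is replaced by a positive integer multiple. Thus Theorems \ref{t-models}, \ref{t-large} and \ref{t-zariski} all fail in the lc case.
\end{exa}

\end{document}
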